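\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{ERthm}{Erd\H{o}s--R\'enyi theorem}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\ind}{\mathbf 1}

\title{Limiting shape of the Depth First Search tree\\ by counting ancestors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Enriquez, Faraud and M\'enard on the limiting shape of the Depth First Search tree in a supercritical Erd\H{o}s--R\'enyi graph. The depth of the $j$-th vertex found by the search is independent of its number of descendants. This gives exact formulas for the first two moments of every depth, and the whole shape follows by dominated convergence. The only result on random graphs that we quote is the classical law of large numbers for the two largest components.
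\end{abstract}

\section{Introduction}

When $c>1$, the Erd\H{o}s--R\'enyi graph $G(N,c/N)$ has a giant component with about $\rho_cN$ vertices \cite{ER}. Here, for $\lambda>0$, the number $\rho_\lambda$ is the largest solution in $[0,1)$ of
\begin{equation}\label{eq:rho}
1-\rho_\lambda=e^{-\lambda\rho_\lambda},
\end{equation}
which is positive exactly when $\lambda>1$. Ajtai, Koml\'os and Szemer\'edi \cite{AKS} showed that the graph then contains a path of linear length, and Krivelevich and Sudakov \cite{KS} gave a short proof by means of the Depth First Search (DFS). This algorithm walks to an unvisited neighbor whenever it can, and retraces one step when it cannot.

Enriquez, Faraud and M\'enard \cite{EFM} found the scaling limit of the tree that the DFS draws in the giant component (Theorem~\ref{th:main} below). The height of the limit gives the following bound.

\begin{theorem}[\cite{EFM}]\label{th:longest}
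Let $c>1$ and $\varepsilon>0$. With probability tending to $1$, the graph $G(N,c/N)$ has a simple path of length at least
\[
\Big(\rho_c-\frac{\Li(\rho_c)}{c}-\varepsilon\Big)N,
\qquad\text{where}\quad \Li(z)=-\int_0^z\frac{\log(1-s)}{s}\,ds .
\]
\end{theorem}

The purpose of this note is to give a simpler proof of both theorems. The argument of \cite{EFM} cuts the trajectory at pseudo renewal times. It rules out components of intermediate size along the exploration, estimates the mean gap between renewals by comparison with conditioned branching processes, and proves concentration on small blocks with a martingale. The descent is then treated separately. The extension to configuration models in \cite{EFMN} combines such times with the differential equation method. Diskin and Krivelevich \cite{DK} have a simpler argument, based on counting edge queries, which gives the height of the tree to leading order as $c\downarrow1$, but not its shape.

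The work closest in spirit to ours is that of Jacquet and Janson on random digraphs with independent outdegrees. Like us, they follow the depths of the vertices in order of discovery. They use a Markov chain for geometric outdegrees \cite{JJ1} and an auxiliary stack process for general ones \cite{JJ2}; the Poisson case is closely related to $G(N,c/N)$.

Our proof computes two moments of the depth of a single vertex. The same computation covers the ascent, the summit and the descent. From \cite{EFM} we take the observation that the unvisited vertices span an Erd\H{o}s--R\'enyi graph, whose giant component determines when the search returns to a vertex. Writing a depth as a count of ancestors, and passing from depths to the contour by a time change, are standard devices for random trees \cite{LG}; as far as we recall, the first is also used in \cite{JJ2}. What we have not seen elsewhere is the derivation of the shape from the two exact identities \eqref{eq:moments}.

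\section{The algorithm and its limiting shape}

From now on $c>1$ is fixed, and $\mathcal G_N$ is the graph $G(N,c/N)$ on $\{1,\dots,N\}$. We write $\mathcal C(1)$ for the component of vertex $1$. We use the following classical result \cite{ER}; see also \cite[Theorem~5.4]{JLR}.

\begin{ERthm}
If $n\to\infty$ and $np\to\lambda\in(0,\infty)$, then the sizes of the largest and second largest components of $G(n,p)$, divided by $n$, converge in probability to $\rho_\lambda$ and $0$ respectively.
\end{ERthm}

This is often stated for $p=\lambda/n$ with $\lambda\ne1$. The form above follows by comparison with $p=(\lambda\pm\varepsilon)/n$: the function $\lambda\mapsto\rho_\lambda$ is continuous, and adding edges decreases neither the size of the largest component nor the total size of the two largest.

\subsection{The algorithm}

The state of the DFS at time $n$ consists of a list $A_n$ of \emph{active} vertices and a set $S_n$ of \emph{sleeping} vertices, starting from $A_0=(1)$ and $S_0=\{2,\dots,N\}$. One step is as follows.
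\begin{itemize}
\item If the last active vertex has sleeping neighbors, the smallest of them is \emph{discovered}: it leaves the sleeping set, becomes a child of that vertex, and is appended to the list.
\item Otherwise, the last active vertex is deleted from the list.
\end{itemize}
The list becomes empty at time $2|\mathcal C(1)|-1$, when a spanning tree of $\mathcal C(1)$ has been built. The contour process of this tree is $X_n=|A_n|-1$. We keep $X_n=-1$ at all later times, so that
\begin{equation}\label{eq:lip}
|X_n-X_{n'}|\le|n-n'|\qquad\text{for all }n,n'\ge0 .
\end{equation}

\subsection{The limiting shape}

Let $\mathbf S$ be the event that $\mathcal C(1)$ is the largest component of $\mathcal G_N$. By symmetry and the Erd\H{o}s--R\'enyi theorem, $\P(\mathbf S)\to\rho_c>0$. For $0\le\rho\le\rho_c$, set
\begin{align*}
f(\rho)&=\frac1c\left[\Li(\rho_c)-\Li(\rho)+\log\frac{1-\rho_c}{1-\rho}
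-2\left(\frac{\log(1-\rho_c)}{\rho_c}-\frac{\log(1-\rho)}{\rho}\right)\right],\\
g(\rho)&=\frac1c\left[\Li(\rho)-\Li(\rho_c)+\log\frac{1-\rho}{1-\rho_c}\right],
\end{align*}
where $\log(1-\rho)/\rho$ is read as $-1$ at $\rho=0$.

\begin{theorem}[\cite{EFM}]\label{th:main}
There is a continuous function $h$ on $[0,2\rho_c]$ such that, conditionally on $\mathbf S$,
\[
\sup_{0\le t\le2\rho_c}\left|\frac{X_{\lceil tN\rceil}}{N}-h(t)\right|\longrightarrow0
\qquad\text{in probability as }N\to\infty .
\]
The function $h$ increases on $[0,f(0)]$ and decreases on $[f(0),2\rho_c]$. As $\rho$ runs through $[0,\rho_c]$, these two parts of its graph are traced respectively by the points
\[
\big(f(\rho),\,g(\rho)\big)
\qquad\text{and}\qquad
\left(f(\rho)+2\rho\Big(1-\frac{f(\rho)+g(\rho)}2\Big),\,g(\rho)\right).
\]
\end{theorem}

\section{Ancestors and plan of the proof}

\subsection{Depths and descendants}

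To avoid conditioning until the very end, we explore the whole graph: whenever the list is empty, the smallest sleeping vertex is discovered and becomes the root of a new tree. (The process $X$ still records only the first tree.) Let $v_0=1,v_1,\dots,v_{N-1}$ be the vertices in order of discovery. In the resulting forest, let $d_j$ be the depth of $v_j$, roots having depth $0$, and let $D_j$ be the number of descendants of $v_j$, including $v_j$ itself. We write $j\prec m$ if $v_j$ is a strict ancestor of $v_m$.

The descendants of $v_j$ are the vertices discovered during its stay in the list, namely $v_j,\dots,v_{j+D_j-1}$. Therefore
\begin{equation}\label{eq:anc}
j\prec m\quad\Longleftrightarrow\quad 0<m-j<D_j .
\end{equation}
The strict ancestors of $v_m$ have depths $0,1,\dots,d_m-1$. Counting them, and then adding their depths, gives
\begin{equation}\label{eq:count}
d_m=\sum_j\ind_{\{j\prec m\}},
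\qquad
\frac{d_m(d_m-1)}2=\sum_j d_j\,\ind_{\{j\prec m\}} .
\end{equation}
Finally, when a vertex $v_m$ of the first tree is discovered, $X$ has made $m$ steps up and stands at height $d_m$. It has thus made $m-d_m$ steps down, and
\begin{equation}\label{eq:time}
X_{2m-d_m}=d_m\qquad\text{for }0\le m<|\mathcal C(1)| .
\end{equation}

\subsection{Plan of the proof}

Put $\alpha=1-1/c$ and, for $0\le x<1$,
\[
r(x)=\rho_{(1-x)c},\qquad
\varphi(x)=x+(1-x)\,r(x),\qquad
L(x)=\int_0^x r(s)\,ds .
\]
Informally, the vertex of rank $xN$ has probability about $r(x)$ of staying active until $\varphi(x)N$ vertices have been discovered, and otherwise it leaves the list almost at once. We make this precise in Section~\ref{sec:desc}. Taking expectations in \eqref{eq:count} then shows, in Section~\ref{sec:depth}, that the vertices of ranks $uN$ and $\varphi(u)N$ both have depth close to $L(u)N$. Section~\ref{sec:end} transfers this to $X$ through \eqref{eq:time}.

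We record the elementary properties of $r$ and $\varphi$. For $x\ge\alpha$ we have $r(x)=0$ and $\varphi(x)=x$. For $u\in[0,\alpha]$ and $\rho=r(u)$, equation \eqref{eq:rho} and the identity $1-\varphi(u)=(1-u)(1-\rho)$ give
\begin{equation}\label{eq:series}
c(1-u)=-\frac{\log(1-\rho)}{\rho}=1+\sum_{k\ge1}\frac{\rho^k}{k+1},
\qquad
c\big(1-\varphi(u)\big)=1-\sum_{k\ge1}\frac{\rho^k}{k(k+1)} .
\end{equation}
Both sums are continuous and strictly increasing in $\rho\in[0,1)$. Hence \emph{on $[0,\alpha]$ the functions $r$ and $\varphi$ are continuous and strictly decreasing}, with $r$ going from $\rho_c$ to $0$ and $\varphi$ from $\rho_c$ to $\alpha$.

\section{The proof}

\subsection{The number of descendants}\label{sec:desc}

\begin{lemma}\label{lem:indep}
For $0\le j<N$, the variable $D_j$ is independent of $d_j$ and is distributed as the size of the component of a given vertex in $G(N-j,c/N)$.
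\end{lemma}

\begin{proof}
The descendants of $v_j$ form a connected set. Once $v_j$ has left the list they have all left it, so none of them has a neighbor among the vertices still sleeping, which are the $v_i$ with $i\ge j+D_j$. They therefore form the component of $v_j$ in the graph $\mathcal G_N\setminus\{v_0,\dots,v_{j-1}\}$.

Fix distinct vertices $w_0,\dots,w_j$ and an integer $k$. Up to and including the step that discovers $v_j$, the search inspects only pairs with an endpoint in $\{v_0,\dots,v_{j-1}\}$. So the event
\[
\{v_0=w_0,\ \dots,\ v_j=w_j,\ d_j=k\}
\]
is determined by the pairs with an endpoint in $\{w_0,\dots,w_{j-1}\}$. It is thus independent of $\mathcal G_N\setminus\{w_0,\dots,w_{j-1}\}$, which is a copy of $G(N-j,c/N)$. Given this event, $D_j$ is the size of the component of $w_j$ in that copy, and its law does not depend on $w_0,\dots,w_j,k$.
\end{proof}

\begin{lemma}\label{lem:anc}
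For fixed $0\le x<y<1$,
\[
\lim_{N\to\infty}\P\big(\lfloor xN\rfloor\prec\lfloor yN\rfloor\big)=
\begin{cases}
r(x)&\text{if }y<\varphi(x),\\
0&\text{if }y>\varphi(x).
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $j=\lfloor xN\rfloor$ and $m=\lfloor yN\rfloor$, with $N$ so large that $j<m$. By \eqref{eq:anc}, Lemma~\ref{lem:indep} and symmetry, $\P(j\prec m)$ is the expected proportion of vertices of $G(N-j,c/N)$ whose component has more than $m-j\sim(y-x)N$ vertices. By the Erd\H{o}s--R\'enyi theorem, the sizes of the two largest components of this graph, divided by $N$, converge in probability to $(1-x)r(x)=\varphi(x)-x$ and to $0$. So the proportion converges in probability to $r(x)$ if $y<\varphi(x)$, and to $0$ if $y>\varphi(x)$. As it is bounded, its expectation converges too.
\end{proof}

\subsection{Concentration of the depths}\label{sec:depth}

\begin{lemma}\label{lem:depth}
Let $u\in[0,\alpha]$, and let $y=u$ or $y=\varphi(u)$. Then $d_{\lfloor yN\rfloor}/N\to L(u)$ in probability.
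\end{lemma}

\begin{proof}
Let $m=\lfloor yN\rfloor$. By \eqref{eq:anc}, the event $\{j\prec m\}$ depends only on $D_j$, so it is independent of $d_j$. Taking expectations in \eqref{eq:count} yields
\begin{equation}\label{eq:moments}
\E[d_m]=\sum_j\P(j\prec m),
\qquad
\E[d_m(d_m-1)]=2\sum_j\E[d_j]\,\P(j\prec m).
\end{equation}
For $x\in[0,1)$, put $q_N(x)=\P(\lfloor xN\rfloor\prec m)$. We claim that $q_N(x)\to r(x)\ind_{\{x<u\}}$ for every $x\ne u$. There are three cases.
\begin{itemize}
\item If $x<u$, then $x<y\le\varphi(u)<\varphi(x)$, and Lemma~\ref{lem:anc} gives the limit $r(x)$.
\item If $u<x<y$, then $y=\varphi(u)$. Moreover $\varphi(x)<y$, by monotonicity when $x\le\alpha$ and because $\varphi(x)=x$ otherwise. Lemma~\ref{lem:anc} gives the limit $0$.
\item If $x\ge y$, then $q_N(x)=0$.
\end{itemize}
By the first identity in \eqref{eq:moments} and dominated convergence,
\[
\frac{\E[d_m]}N=\int_0^1q_N(x)\,dx\longrightarrow\int_0^ur(x)\,dx=L(u).
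\]
Since $u$ was arbitrary, the case $y=u$ shows that $\E[d_{\lfloor xN\rfloor}]/N\to L(x)$ for every $x\in[0,\alpha]$. As all depths are at most $N$, the second identity and dominated convergence now give
\[
\frac{\E[d_m(d_m-1)]}{N^2}
=2\int_0^1\frac{\E[d_{\lfloor xN\rfloor}]}N\,q_N(x)\,dx
\longrightarrow2\int_0^uL(x)L'(x)\,dx=L(u)^2 .
\]
Hence the variance of $d_m/N$ tends to $0$, and Chebyshev's inequality concludes the proof.
\end{proof}

\subsection{Proofs of Theorems~\ref{th:main} and~\ref{th:longest}}\label{sec:end}

Define $\ell$ on $[0,\rho_c]$ by $\ell(u)=\ell(\varphi(u))=L(u)$ for $u\in[0,\alpha]$. This function is continuous, increases on $[0,\alpha]$ with derivative $r<1$, decreases on $[\alpha,\rho_c]$, and vanishes at $0$ and $\rho_c$. So $T(y)=2y-\ell(y)$ is an increasing homeomorphism from $[0,\rho_c]$ onto $[0,2\rho_c]$. We set
\[
h=\ell\circ T^{-1}.
\]
It is continuous, increasing on $[0,T(\alpha)]$ and decreasing on $[T(\alpha),2\rho_c]$.

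\medskip\noindent\emph{Convergence.}
We now condition on $\mathbf S$. Since $\P(\mathbf S)\to\rho_c>0$, this preserves convergence in probability to a constant. In particular Lemma~\ref{lem:depth} still holds, and $|\mathcal C(1)|/N\to\rho_c$ in probability.

Fix $t=T(y)$ with $0\le y<\rho_c$, and let $m=\lfloor yN\rfloor$. By Lemma~\ref{lem:depth}, $d_m/N\to\ell(y)=h(t)$, and therefore $(2m-d_m)/N\to t$, in probability. With probability tending to $1$ we have $m<|\mathcal C(1)|$, in which case \eqref{eq:lip} and \eqref{eq:time} give
\[
\big|X_{\lceil tN\rceil}-d_m\big|\le\big|\lceil tN\rceil-(2m-d_m)\big| .
\]
Thus $X_{\lceil tN\rceil}/N\to h(t)$ in probability for each $t\in[0,2\rho_c)$. To make this uniform, let $\delta>0$ and let $F$ be a finite subset of $[0,2\rho_c)$ that comes within $\delta$ of every point of $[0,2\rho_c]$. By \eqref{eq:lip},
\[
\sup_{0\le t\le2\rho_c}\left|\frac{X_{\lceil tN\rceil}}N-h(t)\right|
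\le\max_{t\in F}\left|\frac{X_{\lceil tN\rceil}}N-h(t)\right|
+\delta+\frac1N+\sup_{|s-t|\le\delta}|h(s)-h(t)| .
\]
Letting $N\to\infty$ and then $\delta\to0$ proves the convergence in Theorem~\ref{th:main}.

\medskip\noindent\emph{The explicit curve.}
Let $u\in[0,\alpha]$ and $\rho=r(u)$. By \eqref{eq:series}, the inverse of $r$ on $[0,\alpha]$ is $s\mapsto1+\log(1-s)/(cs)$. Computing the area under the graph of $r$ by horizontal slices, we get
\[
L(u)=u\rho+\int_\rho^{\rho_c}\Big(1+\frac{\log(1-s)}{cs}\Big)ds
=\rho_c+\frac{\log(1-\rho)+\Li(\rho)-\Li(\rho_c)}c=g(\rho),
\]
where the last step uses $c\rho_c=-\log(1-\rho_c)$. The same relation gives
\[
f(\rho)+g(\rho)=2+\frac{2\log(1-\rho)}{c\rho}=2u .
\]
The increasing and decreasing parts of the graph of $h$ therefore consist of the points
\[
\big(T(u),L(u)\big)=\big(f(\rho),g(\rho)\big)
\quad\text{and}\quad
\big(T(\varphi(u)),L(u)\big)=\big(f(\rho)+2\rho(1-u),\,g(\rho)\big),
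\]
with $u=(f(\rho)+g(\rho))/2$, and they meet at $T(\alpha)=f(0)$. This completes the proof of Theorem~\ref{th:main}.

\medskip
Finally, the ancestral line of $v_{\lfloor\alpha N\rfloor}$ is a simple path of $\mathcal G_N$ of length $d_{\lfloor\alpha N\rfloor}$. By Lemma~\ref{lem:depth}, with no conditioning, this length divided by $N$ converges in probability to $L(\alpha)=g(0)=\rho_c-\Li(\rho_c)/c$. This proves Theorem~\ref{th:longest}.\qed

\end{document}
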